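\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\fix}{fix}

\begin{document}
\title{A counting proof of the isoperimetric inequality for conjugation-invariant sets in the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Atzmon, Ellis and Kogan: a conjugation-invariant set $A\subset S_n$ of measure $p\le 1/2$ sends at least
$$c\cdot\frac{\log_2(1/p)}{\log_2\log_2(2/p)}\cdot n\cdot|A|$$
edges to its complement in the transposition graph. The original proof rests on the representation theory of $S_n$. Ours needs only the formula for the size of a conjugacy class and Markov's inequality, and it gives $c=1/160$.
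\end{abstract}

\section{Introduction}
An edge-isoperimetric inequality for a graph is a lower bound on the number of edges leaving a set of vertices, in terms of the size of the set. Such a bound can often be improved if the set is required to be symmetric. In the hypercube $\{0,1\}^n$, for instance, the theorem of Kahn, Kalai and Linial \cite{kkl} gains a factor of order $\log n$ for sets of measure $1/2$ which are invariant under a transitive group of permutations of the coordinates.

This paper concerns the \emph{transposition graph}, whose vertex-set is $S_n$ and whose edges are the pairs $\{\sigma,\sigma\tau\}$ with $\tau$ a transposition. For $A\subset S_n$, let $\partial A$ be the set of edges with exactly one end in $A$. Ben Efraim conjectured that initial segments of the lexicographic order minimize $|\partial A|$ among sets of a given size; Ellis, Filmus and Friedgut \cite{eff} confirmed this for size $(n-t)!$ when $n$ is large compared with $t$. Atzmon, Ellis and Kogan \cite{aek} considered \emph{conjugation-invariant} sets, that is, unions of conjugacy classes. They proved the following, with an unspecified absolute constant in place of $1/160$.

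\begin{theorem}[Atzmon, Ellis, Kogan]\label{thm:main}
If $A\subset S_n$ is conjugation-invariant and $|A|=p\,n!$ with $0<p\le 1/2$, then
$$|\partial A|\ge\frac1{160}\cdot\frac{\log_2(1/p)}{\log_2\log_2(2/p)}\cdot n\cdot|A|.$$
\end{theorem}

They also showed that the set of permutations with at least $s$ fixed points attains this bound up to a constant factor.

The proof in \cite{aek} expands the indicator function of $A$ in irreducible characters and applies the eigenvalue formula of Diaconis and Shahshahani \cite{ds}. The coefficients belonging to small eigenvalues are then estimated through the determinantal formula, a comparison of permutation characters, and tail bounds for moments of cycle counts. We know of no other proof in the literature. The closest later work is on hypercontractivity. Filmus, Kindler, Lifshitz and Minzer \cite{fklm} obtained isoperimetric inequalities for `global' subsets of $S_n$, and Lifshitz and Marmor \cite{lm} bounded the $L^q$-norms of the irreducible characters. The latter bounds can replace the coefficient estimates of \cite{aek}, but they depend on the sharp hypercontractive inequality of Keevash and Lifshitz \cite{kl}.

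Our method is combinatorial, and involves no characters or eigenvalues. We record the lengths of the cycles which do not contain the point $1$. The cycle through $1$ acts as a reservoir, from which one transposition can split off a cycle of any smaller length. Suppose that $|\partial A|$ is a small multiple of $mn|A|$, and call a cycle `short' if its length is at most $m$. We take a random member of $A$, keep its short cycles, and replace its long cycles by those of an independent, uniformly random permutation. With probability at least $1/8$, the result is still in $A$ and the cycles we kept cover at most $6m$ points. Prescribing cycles on so few points costs a factor of only $m^{O(m)}$ in measure, so $p\ge m^{-O(m)}$. This is the theorem.

The devices we combine are classical. Treating cycle counts as conditioned Poisson variables goes back to Shepp and Lloyd \cite{sl}, and their approximate birth-and-death behaviour under transpositions is used in \cite{bsz,gp}. Inequality (\ref{eq:drift}) below comes from the Poisson identity behind the Chen--Stein method \cite{chen}. Exchanging the coordinates of two independent samples one at a time, as in Section \ref{sec:lemma}, is familiar from proofs of the Efron--Stein inequality \cite{es} and from the canonical paths of Jerrum and Sinclair \cite{js}. The averaging argument for (\ref{eq:half}) is standard for Cayley graphs; see \cite{bs}.

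The proof occupies Sections \ref{sec:main} and \ref{sec:lemma}. The Appendix, which they do not use, shows that the spectral argument can also be much shortened.

\subsection*{Notation and background}
\subsubsection*{Notation}
Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. A \emph{vector} is an $n$-tuple $x=(x_1,\ldots,x_n)$ of non-negative integers, and $e_a$ is the $a$th unit vector. A permutation has \emph{type} $x$ if it has $x_a$ cycles of length $a$ for each $a$. The \emph{size} and the \emph{weight} of $x$ are
$$\|x\|=\sum_{a=1}^n a x_a,\qquad w(x)=\prod_{a=1}^n\frac1{a^{x_a}\,x_a!}.$$
The weight of a set is the sum of the weights of its elements.

\subsubsection*{Background}
We use Cauchy's formula: if $\|x\|=j$, then exactly $j!\,w(x)$ permutations of a $j$-element set have type $x$. In particular, $w(x)\ge 1/\|x\|!$, and for $0\le j\le n$ the vectors of size $j$ have total weight $1$. So the set
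$$\Omega=\{x:\ \|x\|<n\}$$
has weight $n$.

For $\sigma\in S_n$, let $\rho(\sigma)\in\Omega$ be the type of what remains of $\sigma$ when the cycle through $1$ is deleted. If $\|x\|=j<n$, there are $(n-1)!/j!$ cycles of length $n-j$ through $1$, so
\begin{equation}\label{eq:fibre}
|\rho^{-1}(x)|=(n-1)!\,w(x).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $A$ be as in the theorem, and define $\kappa$ by
$$|\partial A|=\tfrac12\,\kappa\, n\,|A|.$$
For a transposition $\tau$, the number of boundary edges of the form $\{\sigma,\sigma\tau\}$ is $|A\tau\setminus A|$. By conjugation-invariance this does not depend on $\tau$, so
\begin{equation}\label{eq:direction}
|A\tau\setminus A|=\frac{\kappa|A|}{n-1}.
\end{equation}
Every $\pi\in S_n$ is a product of at most $n-1$ transpositions, and we always have $|A\pi\tau\setminus A|\le|A\pi\setminus A|+|A\tau\setminus A|$. Hence $|A\pi\setminus A|\le\kappa|A|$ for all $\pi$. The average of the left-hand side over $\pi$ is $(1-p)|A|$, so
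\begin{equation}\label{eq:half}
\kappa\ge 1/2.
\end{equation}
Put $m=\lceil 8\kappa\rceil$. The theorem will follow quickly from the next bound.

\begin{proposition}\label{prop:measure}
We have $1/p\le 8e^m(6m)!$.
\end{proposition}

\begin{proof}
Since $1/p\le n!$, we may assume that $m\le n$. Let $B=\rho(A)$. As $\rho(\sigma)$ determines the conjugacy class of $\sigma$, we have $A=\rho^{-1}(B)$. By (\ref{eq:fibre}), $|A|=(n-1)!\,w(B)$, that is, $w(B)=pn$. For $a\in[n]$, let
$$D_a=\{x:\ \|x\|+a<n,\text{ and exactly one of }x,\ x+e_a\text{ lies in }B\}.$$

Suppose that $\rho(\sigma)=x\in D_a$. The cycle of $\sigma$ through $1$ is longer than $a$, and multiplying $\sigma$ on the right by the transposition $\tau=(1\ \,\sigma^a(1))$ splits off the $a$-cycle $(\sigma(1)\,\cdots\,\sigma^a(1))$. Thus $\rho(\sigma\tau)=x+e_a$, and $\{\sigma,\sigma\tau\}\in\partial A$. This edge determines $\sigma$ (its end with fewer cycles) and $a$. By (\ref{eq:direction}), the $n-1$ transpositions which move $1$ account for $\kappa|A|$ boundary edges in all. So (\ref{eq:fibre}) gives
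\begin{equation}\label{eq:D}
\sum_{a=1}^n w(D_a)\le\kappa\, w(B).
\end{equation}

Choose $X\in B$ and $Y\in\Omega$ independently, each with probability proportional to its weight. For a vector $x$, write $x=x^-+x^+$, where $x^-$ is supported on the coordinates $a\le m$ and $x^+$ on the coordinates $a>m$.

We first bound the sizes of $X^-$ and $X$. If $x_a\ge1$ then $ax_a\,w(x)=w(x-e_a)$, so
$$\sum_{x\in B}ax_a\,w(x)=w(\{z:\ z+e_a\in B\}).$$
Each $z$ on the right satisfies $\|z\|+a<n$, and lies in $B$ or in $D_a$. Therefore
\begin{equation}\label{eq:drift}
\E[aX_a]\le\PP(\|X\|+a<n)+\frac{w(D_a)}{w(B)}.
\end{equation}
Summing over $a\le m$ and using (\ref{eq:D}) gives $\E\|X^-\|\le m+\kappa$. Summing over all $a$ gives $\E\|X\|\le(n-1-\E\|X\|)+\kappa$. Since $\kappa\le m/8\le n/8$, we get $\E\|X^-\|\le 9m/8$ and $\E\|X\|\le 9n/16$. By Markov's inequality, and because $\|Y\|$ is uniform on $\{0,\ldots,n-1\}$,
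\begin{equation}\label{eq:bad}
\PP(\|X^-\|>6m)\le\frac3{16},\qquad
\PP(\|X\|+\|Y\|\ge n)=\frac{\E\|X\|}{n}\le\frac9{16}.
\end{equation}

The following lemma, proved in Section \ref{sec:lemma}, says that when there is room to replace the long cycles of $X$ by those of $Y$, doing so seldom takes us out of $B$.

\begin{lemma}\label{lemma:swap}
$\PP\big(\|X\|+\|Y\|<n\text{ and }X^-+Y^+\notin B\big)\le\kappa/m\le 1/8$.
\end{lemma}

The three probabilities in (\ref{eq:bad}) and Lemma \ref{lemma:swap} sum to at most $7/8$. So with probability at least $1/8$, we have both $\|X^-\|\le 6m$ and $X^-+Y^+\in B$. By independence, there is a value $u$ of $X^-$ such that
$$\|u\|\le 6m\qquad\text{and}\qquad\PP(u+Y^+\in B)\ge 1/8.$$
For any vector $v$ supported on the coordinates $a>m$, summing over all possibilities for $Y^-$ gives
$$\PP(Y^+=v)\le\frac{w(v)}n\prod_{a=1}^m\sum_{k\ge0}\frac1{a^k k!}\le\frac{e^m\,w(v)}n=\frac{e^m\,w(u+v)}{n\,w(u)}.$$
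Summing over those $v$ with $u+v\in B$, we conclude that
$$\frac18\le\frac{e^m\,w(B)}{n\,w(u)}\le e^m(6m)!\,p,$$
as required.
\end{proof}

Now put $N=8m$ and $\ell=\log(1/p)\ge1$. By Proposition \ref{prop:measure}, $1/p\le N^{2m}N^{6m}=N^N$. This implies
\begin{equation}\label{eq:invert}
N\ge\frac{\ell}{\log(\ell+1)}=\frac{\log(1/p)}{\log\log(2/p)}.
\end{equation}
Indeed, (\ref{eq:invert}) is clear if $N\ge\ell$, and otherwise $\ell\le N\log N\le N\log(\ell+1)$. Finally, (\ref{eq:half}) gives $N\le 8(8\kappa+1)\le80\kappa$, so $|\partial A|\ge Nn|A|/160$. This proves Theorem \ref{thm:main}.

\section{Proof of Lemma \ref{lemma:swap}}\label{sec:lemma}
Let $P$ be the set of pairs of vectors $(x,y)$ with $\|x\|+\|y\|<n$, and give the pair $(x,y)$ weight $w(x)w(y)$. Let $s_a$ be the map which exchanges $x_a$ and $y_a$. It is a weight-preserving involution of $P$. Let $F_a$ be the set of pairs in $P$ whose first member lies in $B$ before $s_a$ is applied, but not after.

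Suppose that $(x,y)\in P$, $x\in B$ and $x^-+y^+\notin B$. Applying $s_{m+1},\ldots,s_n$ in turn changes the first member of the pair from $x$ to $x^-+y^+$, so at some step it leaves $B$. In other words, $s_{a-1}\cdots s_{m+1}(x,y)\in F_a$ for some $a>m$, the composition being empty if $a=m+1$. Each of these compositions is a weight-preserving bijection of $P$. Hence the probability in the lemma is at most
\begin{equation}\label{eq:union}
\frac1{n\,w(B)}\sum_{a>m}w(F_a).
\end{equation}

Fix $a>m$. Every pair in $F_a$ has $x_a\ne y_a$; replace those with $x_a<y_a$ by their images under $s_a$. Since $F_a$ and $s_a(F_a)$ are disjoint, the resulting set has the same weight as $F_a$. Each pair $(x,y)$ in it has $x_a>y_a$, and exactly one of $x$ and $x-(x_a-y_a)e_a$ lies in $B$. Lowering $x_a$ one unit at a time, we see that $x=z+je_a$ for some $z\in D_a$ and some $j\ge1$. Since $w(z+je_a)\le a^{-j}w(z)$ and $y\in\Omega$,
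$$w(F_a)\le w(\Omega)\,w(D_a)\sum_{j\ge1}a^{-j}=\frac{n\,w(D_a)}{a-1}\le\frac{n\,w(D_a)}m.$$
By (\ref{eq:D}), the quantity (\ref{eq:union}) is therefore at most $\kappa/m$. This proves Lemma \ref{lemma:swap}.

\section{Conclusion}
The argument shows where the shape of the bound comes from. A boundary of order $mn|A|$ allows $A$ to constrain cycles on about $m$ points, and the rarest such configuration, $m$ fixed points, has weight $1/m!$. We have not tried to optimize the constant. Atzmon, Ellis and Kogan \cite{aek} conjecture an exact lower bound in terms of the sets of permutations with at least $s$ fixed points. Our proof loses constant factors, and does not settle that conjecture.

\section{Appendix}
For readers who prefer to keep the spectral framework of \cite{aek}, we show that its coefficient estimates can be replaced by one fourth moment. The use of H\"older's inequality is the usual one from the hypercube, and the interpretation of even moments of characters as multiplicities is noted in \cite{lm}.

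Here $\E$ denotes the average over $S_n$, and $\fix(\sigma)$ is the number of fixed points of $\sigma$. We take three standard facts for granted \cite{ds,jk}.
\begin{enumerate}
\item The irreducible characters $\chi_\alpha$, indexed by the partitions $\alpha$ of $n$, form an orthonormal basis of the real class functions. Any product of characters has non-negative average.
\item If $\alpha_1\ge n-t$, then $\chi_\alpha$ is a constituent of $\fix^t$, the character of the action on $[n]^t$ (by Young's rule).
\item If $1_A=\sum_\alpha b_\alpha\chi_\alpha$, then $|\partial A|=n!\sum_\alpha\mu_\alpha b_\alpha^2$, where
$$\mu_\alpha=\binom n2-\sum_i\binom{\alpha_i}2+\sum_i(i-1)\alpha_i.$$
\end{enumerate}
As $\sum_i\binom{\alpha_i}2\le n(\alpha_1-1)/2$, we have $\mu_\alpha\ge n(n-\alpha_1)/2$.

Let $t\ge0$ be the largest integer with $(4t)!\,p\le1/2$. Put $g=\sum_{\alpha_1\ge n-t}b_\alpha\chi_\alpha$ and $W=\E[g^2]$, so that each coefficient of $g$ has modulus at most $\sqrt W$. Expanding and comparing term by term, using the first two facts, we get
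$$\E[g^4]\le W^2\,\E[\fix^{4t}]\le W^2(4t)!.$$
The last step holds because $\E[\fix^{4t}]$ is the number of orbits of $S_n$ on $[n]^{4t}$, which is at most the number of set partitions of $[4t]$. By H\"older's inequality,
$$W^4=(\E[1_Ag])^4\le p^3\,\E[g^4]\le p^2W^2/2.$$
So $W\le p/\sqrt2$, and the third fact gives
$$|\partial A|\ge n!\cdot\tfrac12 n(t+1)\,(p-W)\ge\tfrac18(t+1)\,n\,|A|.$$
By the maximality of $t$, the integer $N=4t+4$ satisfies $1/p<2\cdot N!\le N^N$. Hence it satisfies (\ref{eq:invert}), and Theorem \ref{thm:main} follows again.

\begin{thebibliography}{99}
\bibitem{aek} N. Atzmon, D. Ellis and D. Kogan, An isoperimetric inequality for conjugation-invariant sets in the symmetric group, arXiv:1409.4542.
\bibitem{bs} L. Babai and M. Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} 1 (1992), 1--11.
\bibitem{bsz} N. Berestycki, O. Schramm and O. Zeitouni, Mixing times for random $k$-cycles and coalescence-fragmentation chains, \emph{Ann. Probab.} 39 (2011), 1815--1843.
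\bibitem{chen} L. H. Y. Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} 3 (1975), 534--545.
\bibitem{ds} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.
\bibitem{es} B. Efron and C. Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981), 586--596.
\bibitem{eff} D. Ellis, Y. Filmus and E. Friedgut, Low-degree Boolean functions on $S_n$, with an application to isoperimetry, \emph{Forum Math. Sigma} 5 (2017); arXiv:1511.08694.
\bibitem{fklm} Y. Filmus, G. Kindler, N. Lifshitz and D. Minzer, Hypercontractivity on the symmetric group, \emph{Forum Math. Sigma} 12 (2024), e6.
\bibitem{gp} S. Ganguly and S. Pal, The random transposition dynamics on random regular graphs and the Gaussian free field, arXiv:1409.7766.
\bibitem{jk} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.
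\bibitem{js} M. Jerrum and A. Sinclair, Approximating the permanent, \emph{SIAM J. Comput.} 18 (1989), 1149--1178.
\bibitem{kkl} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS} (1988), 68--80.
\bibitem{kl} P. Keevash and N. Lifshitz, Sharp hypercontractivity for symmetric groups and its applications, arXiv:2307.15030.
\bibitem{lm} N. Lifshitz and A. Marmor, Bounds for characters of the symmetric group: a hypercontractive approach, arXiv:2308.08694.
\bibitem{sl} L. A. Shepp and S. P. Lloyd, Ordered cycle lengths in a random permutation, \emph{Trans. Amer. Math. Soc.} 121 (1966), 340--357.
\end{thebibliography}

\end{document}
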